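\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\G}{\mathcal G_\beta}
\newcommand{\Gc}{\mathcal G_\beta^{cut}}
\newcommand{\Gp}{\mathcal G^{+}}
\newcommand{\Gfb}{\mathcal G_{\beta\mathfrak{fb}}}
\newcommand{\N}{\mathsf N}
\newcommand{\s}{\mathsf s}
\newcommand{\imp}{\Rightarrow}
\newcommand{\eqv}{\Leftrightarrow}

\title{Cut-Simulation in Linearly Many Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benzm\"uller, Brown and Kohlhase showed that in classical type theory a derivation with $d$ steps and $n$ cuts can be replaced by a cut-free one with $d+nk$ steps, provided a $k$-cut-strong formula, such as a Leibniz equation, is among the assumptions. We remove the dependence on the derivation: every valid $k$-cut-strong sequent $\Delta$ has a cut-free derivation with at most $c|\Delta|+k$ steps, where $|\Delta|$ is the size of $\Delta$ and $c$ is an absolute constant. Linear growth in $|\Delta|$ is optimal. We also characterize the cut-strong formulae and show that every axiom yields either a linear bound or no computable bound. Finally, we prove a strong form of their claim that cut is not $k$-admissible in the calculus with built-in extensionality.
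\end{abstract}

\section{Introduction}

A basic question about a cut-free calculus is: ``How many steps does it take to derive a valid sequent $\Delta$?'' In first-order logic, cut-free derivations can be non-elementarily longer than derivations with cut \cite{Orevkov,Statman}. In an impredicative logic the answer depends on the assumptions that $\Delta$ contains. Take the tautology
\[ \top\;:=\;\forall P_o.\,\neg P\vee P. \]
As an assumption it carries no information, yet instantiating $P$ with $C$ splits a derivation just as a cut on $C$ does.

Benzm\"uller, Brown and Kohlhase \cite{BBK09} call an assumption \emph{$k$-cut-strong} if it can replace any cut at a cost of $k$ steps. Their examples include Leibniz equations and the axioms of extensionality, induction, choice and description. In the presence of such an assumption, their cut-simulation theorem turns a derivation with $d$ steps and $n$ cuts into a cut-free one with at most $d+nk$ steps. We know of no later improvement of this theorem.

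In this paper we show that neither $d$ nor $n$ is needed. A valid $k$-cut-strong sequent $\Delta$ always has a cut-free derivation with at most
\[ c\,|\Delta|+k \]
steps, however long the given derivation is and whatever types it uses. We then determine exactly which assumptions $A$ allow a linear bound. The answer is expressed by a number $\mu(A)\in\mathbb N\cup\{\infty\}$. The formula $A$ is cut-strong if and only if $\mu(A)\le1$. It gives a linear bound if $\mu(A)$ is finite, and no computable bound otherwise.

As in \cite{BBK09}, we count rule applications, and $\beta$-conversion is free. Our derivations contain very large terms. The idea of trading steps for large terms is known from work on Kreisel's conjecture and on $k$-provability \cite{Yukami,Hrubes,Buss}. Closest to our construction is Urzyczyn's theorem that every partial recursive function is non-uniformly representable in $F_\omega$ \cite{Urzyczyn}. We store the run of a proof search for $\Delta$ in $\lambda$-terms and replay its result by a single induction. To derive in few steps that the run ends, we use Yablo's paradox \cite{Yablo} (cf.\ also \cite{Ketland}).

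Section~\ref{sec:hol} fixes the calculi and our way of counting steps. Section~\ref{sec:tables} shows how to replay a computation, and Section~\ref{sec:sim} proves the linear bound. In Section~\ref{sec:which} we classify the formulae that simulate cut. Section~\ref{sec:ext} treats the two Henkin complete calculi of \cite{BBK09} and settles the claim left open there. Three auxiliary proofs are given in the Appendix.

\section{Higher-Order Logic and Sequent Calculi}\label{sec:hol}

\subsection{Syntax and Semantics.}
We use the setting of \cite{BBK04,BBK09}. Types are built from $o$ and $\iota$ by $\to$. Terms are simply typed $\lambda$-terms over the logical constants $\neg$, $\vee$, $\Pi^\alpha$ and infinitely many \emph{parameters} of each type. We write $\forall X_\alpha.B$ for $\Pi^\alpha(\lambda X.B)$, define $\wedge,\imp,\eqv,\exists$ as usual, and put $\bot:=\neg\top$. The Leibniz equation $u\doteq v$ is $\forall P.\,Pu\imp Pv$. Terms are identified with their $\beta$-normal forms; $\eta$-conversion is not assumed. A \emph{sentence} is a closed term of type $o$. It is \emph{atomic} if its head is a parameter.

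A model is an applicative structure with an evaluation that respects $\beta$ and a valuation that gives the logical constants their usual truth conditions. Every type must carry an identity predicate, so $\doteq$ denotes identity. These models form the class $\mathfrak M_\beta$ of \cite{BBK04}. Those which are functional and have only two elements of type $o$ are, up to isomorphism, the Henkin models. A \emph{sequent} is a finite set of sentences. It is \emph{valid} if every model in $\mathfrak M_\beta$ satisfies one of its members.

Let $T(\Delta)$ be the least set that contains $\iota$, $o\to o\to o$ and the types of all subterms of $\Delta$, and that contains $\alpha$ and $\beta$ whenever it contains $\alpha\to\beta$. The \emph{size} $|\Delta|$ is the number of nodes in the syntax trees of $\Delta$ plus the cardinality of $T(\Delta)$. It is at most proportional to the length of $\Delta$ written with type annotations.

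\subsection{The Calculus $\G$ and Cut.}
We write $\Delta*A$ for $\Delta\cup\{A\}$. The calculus $\G$ has the rules
\begin{gather*}
\frac{A\text{ atomic}}{\Delta*A*\neg A}\,(\mathit{init})\qquad
\frac{\Delta*A}{\Delta*\neg\neg A}\,(\neg)\qquad
\frac{\Delta*\neg A\quad\Delta*\neg B}{\Delta*\neg(A\vee B)}\,(\vee_-)\\[1ex]
\frac{\Delta*A*B}{\Delta*(A\vee B)}\,(\vee_+)\qquad
\frac{\Delta*\neg Ft}{\Delta*\neg\Pi^\alpha F}\,(\Pi_-)\qquad
\frac{\Delta*Fc}{\Delta*\Pi^\alpha F}\,(\Pi_+)
\end{gather*}
where $t$ is closed and the \emph{eigenvariable} $c$ is a parameter not in the conclusion. The calculus $\Gc$ adds cut, which infers $\Delta$ from $\Delta*C$ and $\Delta*\neg C$. Derivations are trees, and every node is one \emph{step}. By \cite[Section~3]{BBK09}, $\G$ derives exactly the valid sequents, and weakening and renaming of parameters cost no steps.

\begin{defi}[\cite{BBK09}]
A sentence $A$ is \emph{$k$-cut-strong} if, whenever $\Delta*C$ and $\Delta*\neg C$ have $\G$-derivations with $n_1$ and $n_2$ steps, $\Delta*\neg A$ has one with at most $n_1+n_2+k$ steps. It is \emph{cut-strong} if this holds for some $k$. A sequent is \emph{$k$-cut-strong} if it contains the negation of a $k$-cut-strong sentence.
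\end{defi}

\begin{lem}\label{lem:basic}
\begin{enumerate}
\item $\{C,\neg C\}$ has a $\G$-derivation with $O(j+1)$ steps, where $j$ counts the occurrences of logical constants in $C$ outside the arguments of parameters.
\item $\{\top\}$ has a $\G$-derivation with $3$ steps.
\item If $\Delta$ has a $\Gc$-derivation with $d$ steps and $n$ cuts, then $\Delta*\neg\top$ has a $\G$-derivation with $d+2n$ steps.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is an induction on $j$. If $C=\Pi F$, apply $(\Pi_+)$ and $(\Pi_-)$ with the same parameter. For (2), use $(\Pi_+)$, $(\vee_+)$ and $(\mathit{init})$. For (3), add $\neg\top$ to every sequent. As in \cite{BBK09}, replace each cut on $C$ by $(\Pi_-)$ with the term $C$, followed upwards by $(\vee_-)$ and $(\neg)$.
\end{proof}

\subsection{Counting Steps.}\label{sec:count}
Let $\Gp$ be $\Gc$ with $(\mathit{init})$ allowed for arbitrary sentences. We say that $C$ \emph{follows from} $B_1,\dots,B_r$ \emph{in $n$ steps} if $\{\neg B_1,\dots,\neg B_r,C\}$ has a $\Gp$-derivation with at most $n$ steps. Each inference of natural deduction costs $O(1)$ steps in $\Gp$. A sentence derived once can be introduced by cut and then used any number of times.

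Substituting closed terms for parameters maps $\Gp$-derivations to $\Gp$-derivations with the same number of steps, after renaming eigenvariables. So does substituting types for additional base types used as placeholders. Both facts are immediate from the rules.

Consequently, \emph{a fixed argument costs $O(1)$ steps, whatever terms and types it is applied to}. We formalize it once with placeholders and then substitute. The argument may use a fixed number of equations $u=_\beta v$, each with a fixed number of free variables. We take the universal closures of $u\doteq v$ as hypotheses, and after the substitution these are instances of reflexivity. All $O(1)$ bounds in $\Gp$ below are obtained in this way.

Returning to atomic initial sequents costs little (see the Appendix).

\begin{lem}\label{lem:wrap}
Suppose $\Delta$ has a $\Gp$-derivation with $d$ steps. Let $j$ be the number of sentences plus the number of occurrences of logical constants in $\Delta$. Then $\Delta*\neg\top$ has a $\G$-derivation with $O(d+j)$ steps.
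\end{lem}

\section{Tables and Iteration}\label{sec:tables}

Throughout this section we work in $\Gp$. A \emph{schema} with $l$ variables is a sentence $\forall Z_1\dots Z_l.B$. Its \emph{instances} arise from $B$ by substituting closed terms for $Z_1,\dots,Z_l$.

\subsection{Numerals and Tables.}
Fix $M\ge1$. None of the implied constants below depends on $M$. For a type $\alpha$ let $I_\alpha:=\alpha\to\dots\to\alpha\to\alpha$, with $M+1$ arguments, and define
\[
\overline i_\alpha:=\lambda Y_0\dots Y_M.\,Y_{\min(i,M)},\qquad
\s_\alpha:=\lambda X\,Y_0\dots Y_M.\,X\,Y_1\dots Y_M\,Y_M .
\]
Then $\s_\alpha\overline i_\alpha=_\beta\overline{i+1}_\alpha$. We omit the subscript when $\alpha=o$. For $X,V$ of type $I$ put
\[ X\le V\;:=\;\forall P.\;PX\imp(\forall Z.\,PZ\imp P(\s Z))\imp PV, \]
and write $X\in\N$ for $\overline0\le X$. The usual fixed arguments show that $\le$ is reflexive and transitive, that $X\le\s X$, and that $\N$ satisfies induction. In particular, each member of $\N$ is Leibniz equal to $\overline0$ or to $\s Z$ for some $Z\in\N$.

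The \emph{table} $\lambda X.\,XB_0\dots B_M$ maps $\overline i$ to the proposition $B_i$. Nesting gives tables with several arguments. Abstracting further variables after these arguments gives tables whose entries are numerals of type $I$, or the terms $\lambda PQ.P$ and $\lambda PQ.Q$.

\begin{lem}\label{lem:select}
For closed terms $t_0,\dots,t_M$ of any type $\alpha$, the following is derivable in $O(1)$ steps:
\[ \forall X\in\N\;\exists Z_\alpha\;\forall G.\quad GXZ\eqv X\,(G\,\overline0\,t_0)\dots(G\,\overline M\,t_M). \]
\end{lem}
\begin{proof}
Let $\mathsf E:=\lambda XG.\,X(G\,\overline0\,\overline0_\alpha)\dots(G\,\overline M\,\overline M_\alpha)$. For variables $X$ and $G$ we have
\[
\mathsf E\,\overline0\,G=_\beta G\,\overline0\,\overline0_\alpha,\qquad
\mathsf E\,(\s X)\,G=_\beta\mathsf E\,X\,(\lambda X'V'.\,G(\s X')(\s_\alpha V')).
\]
Induction on $X\in\N$ therefore gives $\exists V\,\forall G.\;GXV\eqv\mathsf EXG$. The witness for $\overline0$ is $\overline0_\alpha$, and if $V$ is a witness for $X$, then $\s_\alpha V$ is one for $\s X$. Now let $\mathsf t:=\lambda V.\,Vt_0\dots t_M$. Take $Z:=\mathsf tV$ and apply the equivalence to $\lambda X'V'.\,GX'(\mathsf tV')$.
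\end{proof}

If $G$ ignores its second argument, we obtain
\begin{equation}\label{eq:expand}
\forall X\in\N\;\forall G.\quad GX\eqv X\,(G\,\overline0)\dots(G\,\overline M).
\end{equation}

A \emph{guard} is a closed term $\chi$ of type $I\to\dots\to I\to o\to o\to o$ that maps every tuple of numerals to $\lambda PQ.P$ or to $\lambda PQ.Q$. In the first case it \emph{accepts} the tuple. Every relation on $\{0,\dots,M\}$ has a guard. Inserting $\overline0$ in an argument place of a guard, or composing an argument place with $\s$, gives another guard. We write
\[ [\chi\vec X]\;:=\;\forall PQ.\;\chi\vec XPQ\eqv P . \]

\begin{lem}\label{lem:table}
Fix the length of $\vec X$, and let $G,H$ be closed predicates and $\chi,\chi'$ guards. The following are derivable in $O(1)$ steps.
\begin{enumerate}
\item $\forall\vec X\in\N.\;G\vec X\eqv H\vec X$, if $G$ and $H$ have $\beta$-equal values at all tuples of numerals.
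\item $\forall\vec X\in\N.\;[\chi\vec X]\imp(G\vec X\eqv H\vec X)$, if they have $\beta$-equal values at all tuples accepted by $\chi$.
\item $\forall\vec X\in\N.\;[\chi\vec X]\imp[\chi'\vec X]$, if $\chi'$ accepts every tuple accepted by $\chi$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply \eqref{eq:expand} to each variable in turn, each time to the whole proposition obtained so far. This makes $G\vec X$ and $H\vec X$ equivalent to the same nested table applied to $\vec X$. For (2), apply (1) to $\lambda\vec X.\,\chi\vec X(G\vec X)(H\vec X)$ and $H$. For (3), apply (2) to $\lambda\vec X.\,\chi'\vec XPQ$ and $\lambda\vec X.P$, where $P,Q$ are new parameters, and generalize.
\end{proof}

Arbitrarily many instances of a schema can be formed at once.

\begin{lem}\label{lem:parallel}
If $B_0,\dots,B_M$ are instances of a schema $S$ with $l$ variables, then $\forall X\in\N.\,XB_0\dots B_M$ follows from $S$ in $O(l+1)$ steps.
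\end{lem}
\begin{proof}
Let $X\in\N$. From $S$ and \eqref{eq:expand} we get $XS\dots S$. We remove the $l$ quantifiers one at a time, each in $O(1)$ steps. Suppose we have $X(\forall Z.C_0)\dots(\forall Z.C_M)$ and wish to substitute $t_i$ in $C_i$. Put $F:=\lambda X'Z.\,X'C_0\dots C_M$. Applying \eqref{eq:expand} to $\lambda X'.\forall Z.\,FX'Z$ gives $\forall Z.\,FXZ$. Lemma~\ref{lem:select} with $G:=F$ now gives $X([t_0/Z]C_0)\dots([t_M/Z]C_M)$.
\end{proof}

\subsection{Termination.}
Let $\chi_<$ be a unary guard that accepts exactly $\overline0,\dots,\overline{M-1}$. Counting up to $\overline M$ would prove the next sentence in $O(M)$ steps. Yablo's argument avoids the counting.

\begin{lem}\label{lem:yablo}
$\neg\,\forall X\in\N.\,[\chi_<X]$ is derivable in $O(1)$ steps.
\end{lem}
\begin{proof}
Define
\[
\Theta:=\lambda XWV.\;\bigl(V\doteq X\wedge\neg\exists Z.(\s X\le Z\wedge WZ)\bigr)\vee\bigl(\neg(V\doteq X)\wedge WV\bigr).
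\]
Put $Y_M:=\lambda V.\top$ and $Y_i:=\lambda V.\,\Theta\,\overline i\,Y_{i+1}V$ for $i<M$. Let $Y:=\lambda XV.\,X(Y_0V)\dots(Y_MV)$. Assume $\forall X\in\N.\,[\chi_<X]$. Lemma~\ref{lem:table}(2), with a new parameter for $V$, gives
\begin{equation}\label{eq:yablo}
\forall X\in\N\;\forall V.\quad YXV\eqv\Theta\,X\,(Y(\s X))\,V .
\end{equation}
The rest of the proof is a fixed argument refuting \eqref{eq:yablo}.

First, if $X\in\N$ and $X\le V$, then $YXV\eqv YVV$. Suppose not, and consider the property of $Z$ that $Z\in\N$ and $\neg(YZV\eqv YVV)$. It holds of $X$. Any $Z$ with this property differs from $V$, so $YZV\eqv Y(\s Z)V$ by \eqref{eq:yablo}, and $\s Z$ has the property too. Hence $V$ has it, which is absurd.

Write $FX$ for $YXX$. Taking $V=X$ in \eqref{eq:yablo}, we now obtain
\[ FX\eqv\neg\exists Z.(\s X\le Z\wedge FZ)\qquad\text{for all }X\in\N. \]
If $FX$ holds, then $F(\s X)$ fails. So $FZ$ holds for some $Z\ge\s(\s X)$, contradicting $FX$. Thus $F$ fails throughout $\N$. But then the equivalence gives $F\,\overline0$.
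\end{proof}

\subsection{Register Machines.}
A register machine has finitely many registers and states, with one halting state. Every other state $q$ carries an instruction of one of two kinds: ``increment a given register and go to $q'$'', or ``if a given register is zero go to $q'$, otherwise decrement it and go to $q''$''. These machines compute all partial recursive functions \cite{Minsky}. An \emph{input} is a pair $(m,w)$ with $m\ge2$ and $w<m^m$. It is placed in the first two registers, and the other registers start at zero.

\begin{lem}\label{lem:iterate}
Fix a register machine. Suppose that on input $(m,w)$ it passes through the states $q_0,\dots,q_L$ and halts in $q_L$. For each non-halting state $q$ let $S_q$ be a schema with at most $l$ variables. Let $A_0,\dots,A_L$ be sentences such that $A_t\imp A_{t+1}$ is an instance of $S_{q_t}$ for all $t<L$. Then $A_L$ follows from $A_0$ and the $S_q$ in $O(m+l)$ steps. The constant depends only on the machine.
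\end{lem}
\begin{proof}
Choose $M$ larger than $L$ and than all register contents during the run.

\emph{The input belongs to $\N$.} Let $+$ and $\cdot$ be the tables for addition and multiplication truncated at $M$. The equations
\[
X+\overline0=X,\quad X+\s Z=\s(X+Z),\quad X\cdot\overline0=\overline0,\quad X\cdot\s Z=X\cdot Z+X
\]
hold up to $\beta$ at all numerals. By Lemma~\ref{lem:table}(1), for $X,Z\in\N$ the left side of each equation is in $\N$ if and only if the right side is. By induction, $\N$ is closed under $+$ and $\cdot$. This takes $O(1)$ steps. Next derive $\overline0\in\N,\dots,\overline m\in\N$ in succession and keep these facts as hypotheses. Since $w$ has at most $m$ digits in base $m$, Horner's rule gives $\overline w\in\N$. The total is $O(m)$ steps.

\emph{The run.} Let $\chi_q$ accept $(t,\vec a)$ if and only if $t\le L$ and at time $t$ the machine is in state $q$ with register contents $\vec a$. Write $C_q(X,\vec Z)$ for $[\chi_qX\vec Z]$. Let $\mathsf A$ be the table with entries $A_{\min(t,L)}$. For non-halting $q$, let $\mathsf B_q$ be a table of instances of $S_q$ whose entry at $t$ is $A_t\imp A_{t+1}$ whenever $t<L$ and $q_t=q$. Lemma~\ref{lem:parallel} gives $\forall X\in\N.\,\mathsf B_qX$ in $O(l+1)$ steps.

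Lemma~\ref{lem:table} gives the following for all $X,\vec Z\in\N$ in $O(1)$ steps. In the first three lines only the register named in the instruction is displayed.
\[
\begin{array}{ll}
C_q(X,Z)\imp C_{q'}(\s X,\s Z)&\text{if $q$ increments},\\
C_q(X,\overline0)\imp C_{q'}(\s X,\overline0)&\text{if $q$ tests},\\
C_q(X,\s Z)\imp C_{q''}(\s X,Z)&\text{if $q$ tests},\\
C_q(X,\vec Z)\imp\bigl(\mathsf B_qX\eqv(\mathsf AX\imp\mathsf A(\s X))\bigr)&\text{if $q$ is not halting},\\
C_q(X,\vec Z)\imp(\mathsf AX\eqv A_L)&\text{if $q$ is halting},\\
C_q(X,\vec Z)\imp[\chi_<X]&\text{for all $q$}.
\end{array}
\]
Truncation does no harm, because no tuple accepted by a $\chi_q$ has an entry $M$.

\emph{The induction.} What remains is a fixed argument. Assume $A_0$ and $\neg A_L$. We show that every $X\in\N$ satisfies
\[ \mathsf AX\;\wedge\;\bigvee_q\exists\vec Z\in\N.\;C_q(X,\vec Z). \]
For $\overline0$, use the initial configuration, whose entries belong to $\N$. Suppose the claim holds for $X$, with state $q$. By the fifth line $q$ is not halting, so the fourth gives $\mathsf A(\s X)$. The first three lines give a configuration for $\s X$, since each member of $\N$ is $\overline0$ or the successor of a member of $\N$. This completes the induction. The last line now contradicts Lemma~\ref{lem:yablo}.
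\end{proof}

\emph{Tautological consequence} means propositional consequence, where sentences not of the form $\neg B$ or $B\vee C$ are treated as propositional letters.

\begin{lem}\label{lem:herbrand}
Fix an algorithm. Suppose that on input $(m,w)$ it returns a schema $S$ with $l$ variables, instances $B_1,\dots,B_n$ of $S$, and a tautological consequence $C$ of these instances. Then $C$ follows from $S$ in $O(m+l)$ steps. The constant depends only on the algorithm.
\end{lem}
\begin{proof}
Let $S=\forall\vec Z.B$. Fix a complete propositional Hilbert system with modus ponens and finitely many axiom schemes $H$. Consider the universal closures of
\[
P\imp P,\qquad P\imp B\wedge P,\qquad P\imp H\wedge P,\qquad
\bigl((Q\imp R)\wedge(Q\wedge P)\bigr)\imp R\wedge P .
\]
This is a fixed number of schemata, and each follows from $S$ in $O(l+1)$ steps.

Read a right-nested conjunction as a stack. By induction on a tree-like Hilbert proof, any tautology can be pushed onto any stack by a chain of instances of these schemata. For modus ponens, push $Q$, push $Q\imp R$, and use the last schema. Starting from $\top$, push $B_1,\dots,B_n$ and then the tautology $B_n\imp\dots\imp B_1\imp C$. After $n$ further uses of the last schema the stack is $C\wedge\top$.

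This chain is computable from $(m,w)$. Hence there is a fixed register machine, with a special state for each schema, which computes the chain, visits the special states in the order in which the chain uses the schemata, and halts. Assign $\forall P.\,P\imp P$ to all its other non-halting states and apply Lemma~\ref{lem:iterate}.
\end{proof}

\section{Cut-Simulation}\label{sec:sim}

Two things keep us from applying Lemma~\ref{lem:herbrand} directly to a derivation of $\Delta$. The derivation may quantify over arbitrarily many types, and it may have arbitrarily many eigenvariables.

\subsection{Certificates.}

\begin{defi}
A \emph{certificate} for a sentence $D$ over the types $\alpha_1,\dots,\alpha_r$ consists of \emph{witness axioms}
\[ F_{ij}\,c_{ij}\imp\Pi^{\alpha_j}F_{ij}\qquad(1\le i\le n,\ 1\le j\le r) \]
for some $n\ge1$, and finitely many \emph{instance axioms} $\Pi^{\alpha_j}F\imp Ft$, such that $D$ is a tautological consequence of all these sentences. The $c_{ij}$ must be distinct parameters, and $c_{ij}$ may occur neither in $D$ nor in any $F_{i'j'}$ with $i'\le i$.
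\end{defi}

The types that do not belong to $T(\Delta)$ can be embedded in a few large ones. This gives the next lemma, which is proved in the Appendix.

\begin{lem}\label{lem:cert}
From a valid sequent $\Delta$ one can compute a certificate for $\bigvee\Delta$ over at most $2|\Delta|$ types.
\end{lem}

\subsection{The Linear Bound.}
We can now prove the main result.

\begin{thm}\label{thm:main}
There is a constant $c$ such that the following hold for every valid sequent $\Delta$.
\begin{enumerate}
\item $\Delta*\neg\top$ has a $\G$-derivation with at most $c|\Delta|$ steps.
\item $\Delta$ has a $\Gc$-derivation with one cut and at most $c|\Delta|$ steps.
\item If $\Delta$ is $k$-cut-strong, it has a $\G$-derivation with at most $c|\Delta|+k$ steps.
\end{enumerate}
\end{thm}
\begin{proof}
Since $\top$ is derivable in three steps, (2) and (3) follow from (1) after enlarging $c$. Let $D:=\bigvee\Delta$. In $\Gp$ we pass from $\{D\}$ to $\Delta$ in $O(|\Delta|)$ steps. By Lemma~\ref{lem:wrap} it therefore suffices to derive $D$ in $\Gp$ in $O(|\Delta|)$ steps.

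\emph{Coding the sequent.} Up to renaming of parameters, $\Delta$ is described by $O(|\Delta|)$ numbers, each of magnitude $O(|\Delta|)$. List the types, giving each function type by two earlier entries. Then list the symbols with their types, and then the syntax trees. Reading the list as digits in base $m$ codes $\Delta$ by an input $(m,w)$ with $m=O(|\Delta|)$. By Lemma~\ref{lem:cert}, a fixed algorithm computes from $(m,w)$ a certificate for $D$ over $r\le2|\Delta|$ types. Fixed algorithms then also compute all the terms defined below.

\emph{Storing the witnesses.} For each $j$ let $R_j$ be a variable of type $(\alpha_j\to\dots\to\alpha_j\to\alpha_j)\to\alpha_j$, where the inner type has $n$ arguments. Let $\pi_1,\dots,\pi_n$ be the projections of the inner type. The term
\[ U_{ij}:=\lambda R\,V\,G.\;G\,(R\pi_1)\dots(R\pi_{i-1})\,V\,(R\pi_{i+1})\dots(R\pi_n) \]
satisfies $U_{ij}RV\pi_i=_\beta V$, and $U_{ij}RV\pi_{i'}=_\beta R\pi_{i'}$ for $i'\ne i$. Let $u^\circ$ result from a term $u$ by replacing every $c_{ij}$ by $R_j\pi_i$. Put
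\[
K_0:=\top,\qquad K_i:=\Bigl(\bigwedge_{j}\bigl(F_{ij}^\circ(R_j\pi_i)\imp\Pi F_{ij}^\circ\bigr)\Bigr)\wedge K_{i-1}.
\]

\emph{The witnesses exist.} With variables $X,X',F_1,\dots,F_r,U_1,\dots,U_r$ form
\begin{align*}
u&:=\lambda\vec R\,\vec V.\;\Bigl(\bigwedge_j\bigl(F_j\vec R\,V_j\imp\Pi(F_j\vec R)\bigr)\Bigr)\wedge X\vec R,\\
v&:=\lambda\vec R\,\vec V.\;X'(U_1R_1V_1)\dots(U_rR_rV_r).
\end{align*}
Let $S_1$ be the universal closure of
\[ Z\doteq Z\;\wedge\;\bigl(u\doteq v\imp(\exists\vec R.\,X\vec R)\imp\exists\vec R.\,X'\vec R\bigr), \]
where $Z$ has the type of $u$. This schema has $2r+3$ variables and is derivable in $O(r)$ steps. Indeed, assume $u\doteq v$ and take $\vec R$ with $X\vec R$. For each $j$, classical logic provides in $O(1)$ steps a $V_j$ with $F_j\vec RV_j\imp\Pi(F_j\vec R)$. Then $u\vec R\vec V$ holds, hence $v\vec R\vec V$, hence $\exists\vec R.\,X'\vec R$.

For $1\le i\le n$ instantiate
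\[
X:=\lambda\vec R.K_{i-1},\quad X':=\lambda\vec R.K_i,\quad F_j:=\lambda\vec R.F_{ij}^\circ,\quad U_j:=U_{ij}.
\]
In $K_{i-1}$ and in the $F_{ij}^\circ$, the variables $\vec R$ occur only applied to projections $\pi_{i'}$ with $i'<i$. So $u$ and $v$ become $\beta$-equal, and we instantiate $Z$ with their common value. The resulting instance tautologically implies $(\exists\vec R.K_{i-1})\imp\exists\vec R.K_i$. Lemma~\ref{lem:herbrand} yields $(\exists\vec R.K_0)\imp\exists\vec R.K_n$ in $O(m+r)$ steps. The antecedent takes $O(r)$ steps, so we have $\exists\vec R.K_n$.

\emph{Using the witnesses.} Introduce new parameters for $\vec R$ and assume $K_n$. The schema
\[ S_2:=\forall\vec F\,\vec Z.\;\bigwedge_j(\Pi^{\alpha_j}F_j\imp F_jZ_j) \]
has $2r$ variables and is derivable in $O(r)$ steps. The substitution ${}^\circ$ fixes $D$, preserves tautological consequence, and maps instance axioms to instance axioms. Thus $K_n\imp D$ is a tautological consequence of instances of $S_2$. A second use of Lemma~\ref{lem:herbrand} gives $D$. The total is $O(m+r)=O(|\Delta|)$ steps.
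\end{proof}

\begin{exa}[Linear growth is necessary]\label{ex:opt}
The valid $3$-cut-strong sequent $\{\neg^{2N}a,\neg a,\neg\top\}$ has size $O(N)$, and it needs at least $N$ steps even in $\Gc$. In a shorter derivation, some $\neg^{2j}a$ with $1\le j\le N$ is never principal. Take a standard model in which $a$ is true. Call a sentence \emph{rejected} if it is false or is $\neg^{2i}a$ with $i\ge j$. The end sequent consists of rejected sentences. If the conclusion of an inference does, then so does some premise, under a suitable interpretation of the eigenvariable. No initial sequent does, so we have a contradiction.
\end{exa}

\section{The Formulae that Simulate Cut}\label{sec:which}

\subsection{Templates.}

\begin{defi}
Let $A$ be a sentence and $p_o$ a parameter not in $A$. A \emph{template} for $A$ is a derivation of $\{\neg A\}$ that uses the rules of $\G$ and two further kinds of initial sequents: \emph{positive leaves} $\Gamma*p$ and \emph{negative leaves} $\Gamma*\neg p$. The parameter $p$ may not be an eigenvariable. Let $\mu(A)$ be the least number of negative leaves in a template for $A$, and $\mu(A):=\infty$ if there is no template.
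\end{defi}

\begin{exa}\label{ex:mu}
An atom has no template. Instantiating $P$ with $p$ shows $\mu(\top)\le1$ and $\mu(\top\vee\top)\le2$. Both bounds are equalities. If $p$ is interpreted as true, soundness forces a negative leaf above $\{\neg\top\}$, and above each premise of the rule $(\vee_-)$ that concludes $\{\neg(\top\vee\top)\}$.
\end{exa}

\begin{lem}\label{lem:template}
If $\mu(A)<\infty$, there is a number $e$ such that, whenever $\Delta*\neg\top$ has a $\G$-derivation with $d$ steps, $\Delta*\neg A$ has one with at most $\mu(A)\,d+e$ steps.
\end{lem}
\begin{proof}
Take an optimal template and regard initial sequents on the atom $p$ as positive leaves. Substitute $\top$ for $p$, which keeps all other atoms atomic. Rename the eigenvariables and add $\Delta$ to every sequent. Close each positive leaf in three steps and each negative leaf by the given derivation.
\end{proof}

For the converse results we extract templates from derivations of $\Delta*\neg A$. Without adding steps, we may assume that every premise contains its conclusion and that no inner node is an initial sequent. We cover each sequent by a \emph{$\Delta$-part} and an \emph{$A$-part}, which at the root are $\Delta$ and $\{\neg A\}$. An inner step is a \emph{$\Delta$-step} if its principal formula lies in the $\Delta$-part, and an \emph{$A$-step} otherwise. Its premises inherit both parts, and its side formulae are added to the corresponding part.

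To \emph{prune} the derivation, keep one premise of each $\Delta$-step, and then erase the $\Delta$-parts and $\Delta$-steps. What remains is a tree of $\G$-inferences with root $\{\neg A\}$. This stays true if parameters of $\Delta$ that do not occur in $A$ are replaced by closed terms whose only parameter is a new $p$. We obtain a template once the leaves of this tree have been derived.

\subsection{A Dichotomy.}

\begin{thm}\label{thm:dich}
Let $A$ be any sentence. Let $\Delta$ range over sequents having a $\Gc$-derivation with $d$ steps and $n$ cuts.
\begin{enumerate}
\item If $\mu(A)<\infty$, then $\Delta*\neg A$ has a $\G$-derivation with at most
\[ \mu(A)\cdot\min(d+2n,\;c|\Delta|)+e \]
steps, where $e$ depends only on $A$.
\item If $\mu(A)=\infty$, then no computable function of $d+|\Delta|$ bounds the number of steps needed to derive $\Delta*\neg A$ in $\G$.
\end{enumerate}
\end{thm}
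\begin{proof}
Part (1) combines Lemma~\ref{lem:template} with Lemma~\ref{lem:basic}(3) and Theorem~\ref{thm:main}(1).

For (2), fix a register machine which clears its registers before halting and for which halting on a number $w$ is undecidable. Take parameters $0_\iota$, $s_{\iota\to\iota}$ and a predicate $r_q$ for each state $q$, none of them in $A$. The \emph{value} of a closed normal term of type $\iota$ is the number of its leading symbols $s$. Thus each atom $r_q\vec t$ denotes a configuration. Express the instructions by the universal closures of
\[ r_qX\imp r_{q'}(sX),\qquad\text{or of}\qquad r_q0\imp r_{q'}0\quad\text{and}\quad r_q(sX)\imp r_{q''}X, \]
where again only the register concerned is displayed. In every instance $B\imp B'$, the atom $B'$ denotes the successor of the configuration denoted by $B$. Let $\Delta_w$ consist of the negations of these clauses, the negated atom for the initial configuration on $w$, and the atom for the halting configuration.

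Suppose the machine halts on $w$, with run $\kappa_0,\dots,\kappa_L$. These configurations are distinct. The sequent $\Delta_w$ is valid and has size $O(w+1)$, so we may take $d=O(w+1)$ by Theorem~\ref{thm:main}(2). We show that $\Delta_w*\neg A$ needs at least $L$ steps in $\G$. A computable bound would then decide the halting problem.

Given a shorter derivation, choose $i<L$ such that $\kappa_i$ is not denoted by $B$ for any principal formula $\neg(B\imp B')$ of a $\Delta$-step. Call an atom $r_q\vec t$ \emph{true} if it denotes one of $\kappa_0,\dots,\kappa_i$. Prune as follows. At a $\Delta$-step on $\neg(B\imp B')$, keep the premise with $\neg\neg B$ if $B$ is false. Otherwise $B'$ is true, and we keep the premise with $\neg B'$.

All literals in the retained $\Delta$-parts are false. So no retained leaf has both of its complementary literals in the $\Delta$-part. Substitute $\lambda\vec X.p$ for every $r_q$. A leaf whose atom had head $r_q$ becomes a positive or negative leaf. Any other leaf has both literals in the $A$-part and remains initial. We have built a template, contrary to $\mu(A)=\infty$.
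\end{proof}

Taking an atom for $A$ shows that cut-elimination in $\G$ has no computable bound.

\subsection{Cut-Strong Formulae.}

\begin{thm}\label{thm:char}
A sentence $A$ is cut-strong if and only if $\mu(A)\le1$.
\end{thm}
\begin{proof}
Suppose $\mu(A)\le1$. Derivations of $\Delta*C$ and $\Delta*\neg C$ with $n_1$ and $n_2$ steps give one of $\Delta*\neg\top$ with $n_1+n_2+3$ steps. By Lemma~\ref{lem:template}, $A$ is $(e+3)$-cut-strong.

Now suppose that $A$ is cut-strong and $\mu(A)\ge2$. Use the numerals of Section~\ref{sec:tables} with $M=2$, and a parameter $r_{I\to o}$ not in $A$. Put
\[
B_0(X):=\neg r(\s X),\qquad B_j(X):=rX\vee B_{j-1}(X),
\]
and let $\Delta:=\{r\overline0,\;\neg r\overline2,\;\neg\forall X.B_N(X)\}$ and $C:=\forall X.B_1(X)$. The sequent $\Delta*C$ has a derivation with $2N+5$ steps: decompose $C$, instantiate $\forall X.B_N(X)$ with the eigenvariable, and use $(\vee_-)$ and $(\mathit{init})$ for each of the $N$ disjunctions. The sequent $\Delta*\neg C$ contains the fixed valid sequent $\{r\overline0,\neg r\overline2,\neg C\}$. Hence $\Delta*\neg A$ has a $\G$-derivation with $2N+O(1)$ steps. We show that it needs at least $5N/2$ steps, which is a contradiction for large $N$.

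Call a $\Delta$-step with principal formula $\neg B_j(t)$, where $1\le j\le N$, a \emph{gate of level $j$}. A formula $\neg B_i(t)$ with $i<j$ can enter the $\Delta$-part only at or above the right premise of a gate of level $j$ with the same $t$.

\emph{Claim. Each level has a gate. If a level has only one gate, the left premise of that gate is not a leaf.}

Suppose this fails at level $j$. Prune, keeping the right premise of every gate. If level $j$ has no gate, the only literals in retained $\Delta$-parts are $r\overline0$ and $\neg r\overline2$. Otherwise let the only gate of level $j$ act on $\neg B_j(t)$. Its left premise is initial and its conclusion is not, so its conclusion contains $rt$. If $rt$ is in the $A$-part, we cut off the tree at this conclusion. If $rt$ is not in the $A$-part, it is in the $\Delta$-part. Then $t=\overline0$, because no gate of level $j$ lies below. In every case, the literals in retained $\Delta$-parts are among $r\overline0$, $r\overline1$ and $\neg r\overline2$.

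Substitute $R:=\lambda X.\,(X\bot\bot\top)\vee\neg p$ for $r$. Each of $\neg R\overline0$, $\neg R\overline1$ and $R\overline2$ is derivable without negative leaves. The $A$-part of a retained initial sequent now contains one of these three sentences or a pair $C',\neg C'$, so it needs no negative leaf. The node at which we cut off the tree, if it is retained, contains $Rt$ and needs just one. Thus $\mu(A)\le1$, and this contradiction proves the claim.

On each level choose a \emph{main} gate that has no gate of the same level below it. Suppose $N_1$ levels have one gate and $N_2=N-N_1$ levels have several. The latter levels supply $N_2$ inner nodes that are not main gates.

For a level $j$ with only one gate, the left premise is an inner node, and it is not a main gate either. It cannot be a gate of level $j'<j$, since those lie in the right subtree of the gate of level $j$. If it is a gate of level $j'>j$, then another gate of level $j'$ lies below the gate of level $j$, so it is not main.

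Hence at least $\max(N_1,N_2)\ge N/2$ inner nodes are not main gates. There are also $N$ main gates and, since these are binary, more than $N$ leaves. This gives at least $5N/2$ steps.
\end{proof}

By Example~\ref{ex:mu}, $\top\vee\top$ is not cut-strong. So Theorem~\ref{thm:dich}(1) covers strictly more formulae than the cut-simulation theorem of \cite{BBK09}.

\section{Extensionality}\label{sec:ext}

\subsection{Extensionality as Axioms.}
The Boolean and functional extensionality axioms are
\[
\mathcal B:=\forall PQ.\,(P\eqv Q)\imp P\doteq Q,\qquad
\mathcal F_{\alpha\beta}:=\forall F_{\alpha\to\beta}\,G.\,(\forall X.\,FX\doteq GX)\imp F\doteq G .
\]
The cut-free calculus $\G^E$ of \cite{BBK09} extends $\G$ by rules that infer $\Delta$ from $\Delta*\neg\mathcal B$ and from $\Delta*\neg\mathcal F_{\alpha\beta}$. Gandy's extensional collapse \cite{Gandy} shows that few of these axioms are needed (see the Appendix).

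\begin{lem}\label{lem:gandy}
If $\Delta$ holds in all Henkin models, then the sequent
$\Delta':=\Delta\cup\{\neg\mathcal B\}\cup\{\neg\mathcal F_{\alpha\beta}\mid(\alpha\to\beta)\in T(\Delta)\}$ is valid.
\end{lem}

\begin{thm}
Every sequent $\Delta$ that holds in all Henkin models has a $\G^E$-derivation with $O(|\Delta|)$ steps.
\end{thm}
\begin{proof}
Each axiom in $\Delta'$ contributes $O(1)$ nodes and $O(1)$ new types, so $|\Delta'|=O(|\Delta|)$. The axiom $\mathcal B$ is $14$-cut-strong \cite[Section~5]{BBK09}. Apply Theorem~\ref{thm:main}(3) to $\Delta'$, and remove each axiom in one step.
\end{proof}

The argument of Example~\ref{ex:opt} applies to $\G^E$ as well, so this bound is also optimal.

\subsection{Extensionality as Rules.}
The second Henkin complete calculus of \cite{BBK09} is $\Gfb$. It extends $\G$ by
\begin{gather*}
\frac{\Delta*(\forall X.\,FX\doteq GX)}{\Delta*(F\doteq G)}\,(\mathfrak f)\qquad
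\frac{\Delta*\neg A*B\quad\Delta*\neg B*A}{\Delta*(A\doteq B)}\,(\mathfrak b)\\[1ex]
\frac{\Delta*(A\doteq B)}{\Delta*\neg A*B}\,(\mathit{init}^{\doteq})\qquad
\frac{\Delta*(u_1\doteq v_1)\ \cdots\ \Delta*(u_n\doteq v_n)}{\Delta*(h\vec u\doteq h\vec v)}\,(\mathit{dec}).
\end{gather*}
In $(\mathit{init}^{\doteq})$ the sentences $A,B$ are atomic. In $(\mathit{dec})$ we have $n\ge1$, the head $h$ is a parameter, and $h\vec u$ has type $o$ or $\iota$. The claim left unproved in \cite[Section~5]{BBK09} is that cut is not $k$-admissible in $\Gfb$, that is, a cut cannot always be removed at a fixed additive cost $k$. In fact no function of the lengths of the premise derivations bounds the cost. For parameters $0_\iota$, $s_{\iota\to\iota}$, $r_{\iota\to o}$ and $L\ge1$, let
\[ S:=\forall X.\,rX\imp r(sX),\qquad \Lambda_L:=\{\neg r0,\;\neg S,\;r(s^L0)\}. \]

\begin{thm}
In $\Gfb$, the sequents $\Lambda_L*\top$ and $\Lambda_L*\neg\top$ are derivable in $O(1)$ steps, while $\Lambda_L$ needs at least $L$ steps.
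\end{thm}
\begin{proof}
\emph{Upper bound.} We first derive $\Lambda_L*\neg\mathcal B$ in $\Gp$ in $O(1)$ steps. Take $M:=L$. The guard $\chi_=:=\lambda XPQ.\,\chi_<XQP$ accepts only $\overline M$. For new parameters $P,Q$ put $g:=\lambda Z.\,(Z\wedge P)\vee(\neg Z\wedge Q)$. Lemma~\ref{lem:table}(1) gives
\[ g(\chi_<X\top\bot)\eqv\chi_<X(g\top)(g\bot)\qquad\text{for }X\in\N, \]
and $\mathcal B$ gives $g\top\doteq P$ and $g\bot\doteq Q$. Hence $[\chi_<X]$ holds if $\chi_<X\top\bot$ is true, and $[\chi_=X]$ holds otherwise.

Let $\mathsf A$ be the table with entries $r(s^i0)$, and assume $r0$, $S$ and $\neg r(s^L0)$. For $X\in\N$, Lemmas~\ref{lem:table} and~\ref{lem:parallel} give
\[ [\chi_<X]\imp(\mathsf AX\imp\mathsf A(\s X)),\qquad[\chi_=X]\imp\neg\mathsf AX. \]
By induction, $\mathsf AX$ and $[\chi_<X]$ hold for all $X\in\N$. This contradicts Lemma~\ref{lem:yablo}.

By Lemma~\ref{lem:wrap}, $\Lambda_L*\neg\mathcal B*\neg\top$ has a $\G$-derivation with $O(1)$ steps. By Henkin completeness, $\mathcal B$ has a fixed derivation in $\Gfb$. Simulating a cut on $\mathcal B$ by means of $\neg\top$ gives $\Lambda_L*\neg\top$. The sequent $\Lambda_L*\top$ takes three steps.

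\emph{Lower bound.} Suppose $\Lambda_L$ has a derivation with fewer than $L$ steps. We may assume that $r$ is not an eigenvariable. Take a standard model over $\mathbb N$ in which $s$ is the successor and every other parameter with result type $\iota$ is constantly zero. The value of a closed normal term of type $\iota$ is then the number of its leading symbols $s$, however the remaining parameters are interpreted. Choose $i<L$ that is not the value of the term of any step $(\Pi_-)$, and interpret $r$ as $\{0,\dots,i\}$.

Define inductively an atom to be \emph{plain} if each of its arguments has type $\iota$ or is a plain atom. A sentence is \emph{plain} if it is a propositional combination of plain atoms, or a Leibniz equation between two plain atoms or two terms of type $\iota$. We follow a branch on which every sentence other than $\neg S$ is plain and false. The root has this property and no initial sequent does. So it suffices to find a suitable premise for every other rule.
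\begin{itemize}
\item For $(\neg)$, $(\vee_-)$, $(\vee_+)$ and $(\mathfrak b)$, choose a premise whose side formulae are false. The rule $(\mathfrak f)$ cannot occur.
\item $(\Pi_-)$ can only act on $\neg S$. Its side formula is false by the choice of $i$.
\item $(\Pi_+)$ can only act on a false equation. Its eigenvariable has type $\iota\to o$ or $o\to o$, and we interpret it so that the side formula is false.
\item In $(\mathit{init}^{\doteq})$, $A$ is true and $B$ is false, so $A\doteq B$ is false.
\item In $(\mathit{dec})$, some $u_j\doteq v_j$ is false. It is plain if $h\vec u$ has type $o$. If $h\vec u$ has type $\iota$, then $h=s$, since other heads give equal values. So $u_j\doteq v_j$ is again plain.
\end{itemize}
The branch never ends, which is impossible.
\end{proof}

\section{Conclusion}

With a cut-strong assumption, the number of steps needed for a cut-free derivation is at most linear in the size of the sequent, and in the worst case it is linear. The same holds for every satisfiable assumption that has a template, while no assumption without a template gives a computable bound. The two Henkin complete calculi of \cite{BBK09} behave very differently: $\G^E$ derives every theorem in linearly many steps, whereas in $\Gfb$ removing one cut can raise a constant number of steps arbitrarily high.

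These results concern steps, not symbols. Since validity is undecidable, no computable function of $|\Delta|$ bounds the written length of the derivations in Theorem~\ref{thm:main}. The whole difficulty of a theorem can thus be moved into the choice of linearly many instantiation terms. This adds weight to the advice of \cite{BBK09} to keep cut-strong axioms out of automated proof search. We have not tried to find the best constant $c$.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:wrap}]
By Lemma~\ref{lem:basic}(3) it suffices to derive $\Delta$ in $\Gc$ in $O(d+j)$ steps. Let $v_{o\to o}$ be a new parameter and $W:=\forall P.\,vP\eqv P$. Every sentence $vC$ is atomic. Consider the sets
\[
\begin{array}{ll}
\{vP,\;v(\neg P)\},&\{\neg vP,\;\neg v(\neg P)\},\\
\{\neg vP,\;v(\neg\neg P)\},&\{\neg v(\neg P),\;\neg v(\neg Q),\;v(\neg(P\vee Q))\},\\
\{\neg vP,\;v(P\vee Q)\},&\{\neg vQ,\;v(P\vee Q)\},\\
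\{\neg v(\neg FZ),\;v(\neg\Pi^\alpha F)\},&\{\neg\forall Z.v(FZ),\;v(\Pi^\alpha F)\}.
\end{array}
\]
The universal closure of the disjunction of each set follows from $W$ by a fixed argument. Expanding the initial sequents of that argument by Lemma~\ref{lem:basic}(1) gives a $\Gc$-derivation whose length does not depend on $\alpha$. Now cut on the closure and instantiate it. The members of any instance have boundedly many logical constants outside the arguments of $v$. By Lemma~\ref{lem:basic}(1) again, every closed instance of each set, together with $\neg W$, has a $\Gc$-derivation with $O(1)$ steps.

Replace every sequent $\Gamma$ of the given derivation by $\{\neg W\}\cup\{vC\mid C\in\Gamma\}$. Initial sequents are covered by the first set. Every other inference is recovered by at most two cuts against instances of the remaining sets, using each premise once. For $(\Pi_+)$ we first infer $\forall Z.v(FZ)$ from $v(Fc)$. This derives $\{\neg W\}\cup\{vC\mid C\in\Delta\}$ in $O(d)$ steps.

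For $C\in\Delta$, instantiating $W$ with $C$ reduces $\{\neg W,\neg vC,C\}$ to $\{\neg C,C\}$ in $O(1)$ steps. So $O(j)$ further steps give $\Delta*\neg W$. Finally generalize over $v$, and cut against a fixed derivation of $\exists v.W$ with witness $\lambda P.P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
Let $D:=\bigvee\Delta$ and $T:=T(\Delta)$.

\emph{Axioms from a derivation.} Find a $\G$-derivation of $\Delta$ by exhaustive search. Rename so that the eigenvariables are distinct and each occurs only above its own inference. Take the axiom $\Pi F\imp Ft$ for each step $(\Pi_-)$, and $Fc\imp\Pi F$ for each step $(\Pi_+)$. By induction on the derivation, $D$ is a tautological consequence of these axioms. List the witness axioms so that lower inferences come first. Then each witness $c$ is absent from $D$, from its own $F$, and from all earlier witness axioms.

\emph{Expansion outside $T$.} Define $E_\gamma:=\lambda Z.Z$ for $\gamma\in T$, and
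\[ E_{\gamma\to\delta}:=\lambda FZ.\,E_\delta(F(E_\gamma Z))\qquad\text{for }(\gamma\to\delta)\notin T. \]
Induction on types gives $E(EZ)=_\beta EZ$. Call $t$ \emph{expanded} if $Et=_\beta t$.

Consider the finitely many $\gamma\notin T$ for which $\Pi^\gamma$ occurs in an axiom or in one of the terms $t$. Write each as $\gamma_1\to\dots\to\gamma_l\to\tau$, with $l$ minimal such that $\tau\in T$. For $\tau\in T$ let $\hat\tau$ be the type with result $\tau$ whose argument list concatenates the lists $\gamma_1,\dots,\gamma_l$ of all these $\gamma$ belonging to $\tau$. Define $J_\gamma:\gamma\to\hat\tau$ and $R_\gamma:\hat\tau\to\gamma$ by
\[
J_\gamma:=\lambda Z\,\vec X\,\vec Y\,\vec X'.\,Z\vec Y,\qquad
R_\gamma:=\lambda U\,\vec Y.\,U\,\vec a\,\vec Y\,\vec a',
\]
where $\vec Y$ is the block of arguments belonging to $\gamma$, and $\vec a,\vec a'$ are new parameters. An expanded term $t$ of type $\gamma$ is $\beta$-equal to a term that begins with $l$ abstractions. Therefore
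\begin{equation}\label{eq:retract}
R_\gamma(J_\gamma t)=_\beta\lambda\vec Y.\,t\vec Y=_\beta t .
\end{equation}

\emph{The translation.} For the types $\gamma$ just considered put
\[ (\Pi^\gamma)^\dagger:=E\bigl(\lambda F.\,\forall U_{\hat\tau}.\,F(R_\gamma U)\bigr). \]
For every other constant or variable $h$ put $h^\dagger:=Eh$. Let $\dagger$ commute with application and abstraction.

Every $t^\dagger$ is expanded, by induction on $t$. For symbols this is the idempotence of $E$. For an application $tu$, if the type of $t$ lies in $T$, then so does that of $tu$, and there is nothing to prove. Otherwise $t^\dagger u^\dagger=_\beta(Et^\dagger)u^\dagger=_\beta E(t^\dagger(Eu^\dagger))$, which is expanded. For an abstraction whose type is not in $T$,
\[ E(\lambda X.t^\dagger)=_\beta\lambda X.\,E([EX/X]t^\dagger)=_\beta\lambda X.t^\dagger, \]
since $X$ occurs in $t^\dagger$ only as $EX$.

It follows that $[u^\dagger/X]t^\dagger=_\beta([u/X]t)^\dagger$, so $\dagger$ respects $\beta$-equality. The types of $\neg$, $\vee$ and all symbols of $D$ lie in $T$. Hence $\dagger$ fixes $D$ and preserves tautological consequence. Because $F^\dagger$ is expanded,
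\[
(\Pi^\gamma F)^\dagger=_\beta
\begin{cases}
\Pi^\gamma F^\dagger&\text{if }\gamma\in T,\\
\Pi^{\hat\tau}F',\ \text{ where }F':=\lambda U.\,F^\dagger(R_\gamma U),&\text{if }\gamma\notin T.
\end{cases}
\]

Axioms at types in $T$ thus keep their form. Let $\gamma\notin T$. By \eqref{eq:retract}, an instance axiom at $\gamma$ becomes $\Pi^{\hat\tau}F'\imp F'(J_\gamma t^\dagger)$. For a witness axiom, note that $(\gamma\to o)\notin T$, so $(Fc)^\dagger=_\beta F^\dagger(Ec)=_\beta F^\dagger c$. Substituting $R_\gamma c'$ for $c$ everywhere, with $c'$ new, turns the axiom into $F'c'\imp\Pi^{\hat\tau}F'$. These substitutions preserve the form of the other axioms, the conditions on the witnesses, and tautological consequence.

All axioms are now at the types $\tau$ and $\hat\tau$ with $\tau\in T$, of which there are at most $2|\Delta|$. Give each witness axiom its own row $i$, in the listed order, using one row if there is no witness axiom. Fill the remaining places with witness axioms for $\lambda X.\top$ and new parameters. The result is a certificate, and every part of the construction is effective.
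\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gandy}]
Let $\mathcal M\in\mathfrak M_\beta$ satisfy the listed axioms. We must show that it satisfies a member of $\Delta$. Let $\sim_\iota$ be identity and $\sim_o$ equality of truth values. Let $f\sim_{\alpha\to\beta}g$ mean that $a\sim_\alpha b$ implies $fa\sim_\beta gb$. Each $\sim_\alpha$ is a partial equivalence relation, defined by a closed term $e_\alpha$. By induction on $\alpha\in T(\Delta)$, the axioms make $\sim_\alpha$ the identity on the whole domain of type $\alpha$.

Keep the constants $\neg$, $\vee$ and those occurring in $\Delta$. Their types lie in $T(\Delta)$, so their values are self-related. Replace every other $\Pi^\alpha$ by $\lambda F.\forall X.\,e_\alpha XX\imp FX$, and every other parameter by a term $\lambda\vec X.a$ with $a$ a parameter of base type. These terms also have self-related values. By induction on terms, a term so modified has related values under related assignments.

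Application and this modified evaluation therefore pass to the equivalence classes of self-related elements. The quotient is functional, has two elements of type $o$, and gives the logical constants their usual truth conditions. The value of $e_\alpha$ in $\mathcal M$ is self-related, and its class is an identity predicate. So the quotient is isomorphic to a Henkin model and satisfies a member of $\Delta$. The sentences of $\Delta$ were not modified, so $\mathcal M$ satisfies the same member.
\end{proof}

\end{document}
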